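\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hy}{\mathbb H}
\newcommand{\gt}{\Gamma_3}
\newcommand{\fin}{\mathcal{FIN}}
\newcommand{\vc}{\mathcal{VC}}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathcal N}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Retractions and lower algebraic K-theory]{Retractions, rotation axes, and the lower algebraic K-theory of $\Gamma_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lafont and Ortiz computing the lower algebraic $K$-theory of the Coxeter group $\gt=O^+(3,1)\cap GL(4,\Z)$. The group retracts onto each of its three finite vertex groups, and these retractions take the place of a spectral sequence. The complementary summand comes from two rotation axes, and a $2\times2$ matrix calculation identifies it with a Bass Nil-group. Neither an explicit classifying space for virtually cyclic subgroups nor any Waldhausen Nil-group is needed.
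\end{abstract}

\maketitle

\section{Introduction}

For a family $\mathcal F$ of subgroups of a discrete group $G$, write $E_{\mathcal F}(G)$ for a $G$-CW-complex whose $H$-fixed set is contractible for $H\in\mathcal F$ and empty for all other $H$. The Farrell--Jones Conjecture \cite{FJ93} expresses the $K$-theory of $\Z G$ as an equivariant homology of $E_{\vc}(G)$, where $\vc$ is the family of virtually cyclic subgroups. For a hyperbolic reflection group, hyperbolic space is a model for the smaller family $\fin$ of finite subgroups. A computation therefore has two parts: the homology of hyperbolic space, and the passage from $\fin$ to $\vc$.

Lafont and Ortiz \cite{LO07} carried out both parts for the group $\gt$. They built an $8$-dimensional model for $E_{\vc}(\gt)$ using relative hyperbolicity, applied Quinn's spectral sequence to it, and determined two Waldhausen Nil-groups using the controlled topology of \cite{FJ95}. The shortest route we know of in the later literature is that of \cite{LO09,LMO10}. There the L\"uck--Weiermann pushout \cite{LW12}, Bartels' splitting theorem \cite{Bar03} and a computation for the cusp group give a direct sum formula. Its first summand is found with the spectral sequence. The others are found with Waldhausen's theorem on amalgams \cite{W78}, the comparison of Waldhausen and Bass Nil-groups \cite{DKR11,DQR11}, and Weibel's calculations \cite{We09}.

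Our proof does without the model, the pushout, the splitting theorem, the cusp group, the spectral sequence, Waldhausen's theorem and the comparison theorem. Its main observation is that $\gt$ retracts onto each of its three finite vertex groups, and that each retraction sends the other two vertex groups onto edge groups, whose reduced lower $K$-theory is zero. This splits the assembly map and computes its source at the same time. Section 2 contains this argument, together with a short one that locates the complementary summand. The latter applies to $\gt$ once the stabilizers of rotation axes are known, and we find these in Section 3. In Section 4 we deduce that, for $n\le1$,
\begin{equation}\label{eq:main}
Wh_n(\gt)\cong Wh_n(S_4\times\Z/2)\oplus Wh_n(D_6)\oplus Wh_n(D_4\times\Z/2)\oplus NK_n(\Z D_2).
\end{equation}
Here $D_m$ is dihedral of order $2m$, and $Wh_n(G)$ means $Wh(G)$ for $n=1$, $\tilde K_0(\Z G)$ for $n=0$, and $K_n(\Z G)$ for $n<0$. The two facts about Nil-groups that we need are proved in Section 5. The outcome is the main theorem of \cite{LO07}.

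\begin{theorem}[Lafont--Ortiz]\label{thm:main}
The group $\gt=O^+(3,1)\cap GL(4,\Z)$ satisfies
\[
\begin{aligned}
Wh(\gt)&\cong\textstyle\bigoplus_\infty\Z/2,\\
\tilde K_0(\Z\gt)&\cong\Z/4\oplus\Z/4\oplus\textstyle\bigoplus_\infty\Z/2,\\
K_{-1}(\Z\gt)&\cong\Z\oplus\Z,\\
K_n(\Z\gt)&=0\quad\text{for }n<-1,
\end{aligned}
\]
where $\bigoplus_\infty\Z/2$ is the $\F_2$-vector space of countably infinite dimension.
\end{theorem}

As in \cite{LO07}, we quote the Farrell--Jones Conjecture for $\gt$, the lower $K$-groups of a few finite groups, and Harmon's vanishing theorem. We also quote textbook facts about the $K$-theory of rings. No result of \cite{LO07} is assumed.

Several ideas are borrowed. Kasprowski, Li and L\"uck \cite{KLL21} use retractions to split the $K$-theory of graph products. Sorting infinite virtually cyclic subgroups by commensurability, as in Proposition \ref{prop:separate}, is the idea behind \cite{LW12} and the formula of \cite{LO09}. The stabilizers in Proposition \ref{prop:axes} were found in \cite{LO07}. Lemma \ref{lem:dihedral} is a special case of a result of Davis, Khan and Ranicki \cite{DKR11}; the direct proof given here combines the linearization method of Higman, Stallings and Gersten \cite{Hi40,St65,G68} with the generic reflection representation of $D_\infty$. The proof of Theorem \ref{thm:klein} is a reduced form of Weibel's calculation \cite{We09}.

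\section{Splitting the assembly map}

\subsection{Relative theories}

Let $h_*$ be a $G$-homology theory, and let $Z$ be a $G$-CW-complex with cone $CZ$. Then $h^Z_n(Y)=h_n(Y\times CZ,\,Y\times Z)$ is again a $G$-homology theory, and there is a natural exact sequence
\begin{equation}\label{eq:rel}
\cdots\to h_n(Y\times Z)\to h_n(Y)\to h^Z_n(Y)\to h_{n-1}(Y\times Z)\to\cdots.
\end{equation}
Apply this to the Davis--L\"uck theory $H^G_*(-;\mathbb K\Z^{-\infty})$, with $Z=EG$, and call the result $\W^G_*$. For $H\le G$ and $n\le 1$ one has $\W^G_n(G/H)=Wh_n(H)$, and $G/H\to\pt$ induces the usual map $Wh_n(H)\to Wh_n(G)$; see \cite{DL98,LR05}.

Now apply the construction to $\W^G_*$, with $Z=E_{\fin}(G)$, and call the result $\N^G_*$. Put $\N_n(G)=\N^G_n(\pt)$. The restriction of $E_{\fin}(G)$ to a subgroup $H$ is a model for $E_{\fin}(H)$. Hence $\N^G_n(G/H)=\N_n(H)$, and this is zero for all $n$ when $H$ is finite.

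We use two standard facts.
\begin{enumerate}
\item[(S1)] If $h_n(G/H)=0$ for all $n\le m$ and all stabilizers $H$ of cells of $Y\setminus Y_0$, then $h_n(Y,Y_0)=0$ for $n\le m$. This follows by induction over skeleta.
\item[(S2)] If $Z$ has virtually cyclic stabilizers, then $E_{\vc}(G)\times Z\to Z$ is a $G$-homotopy equivalence.
\end{enumerate}
Say that $G$ \emph{satisfies FJ} if $H_n^G(E_{\vc}(G);\mathbb K\Z^{-\infty})\to K_n(\Z G)$ is bijective for $n\le1$. In that case (S2) and the five lemma, applied twice to \eqref{eq:rel}, give
\begin{equation}\label{eq:FJ}
\N^G_n(E_{\vc}(G))\cong\N_n(G)\qquad(n\le1).
\end{equation}

\subsection{Retractions}

\begin{definition}
A group $F$ is \emph{negligible} if $Wh_n(F)=0$ for all $n\le1$.
\end{definition}

\begin{lemma}\label{lem:retract}
Let $X$ be a model for $E_{\fin}(G)$ in which all cells have negligible stabilizer, except possibly $k\ge0$ orbits of vertices $G/G_1,\dots,G/G_k$. Suppose there are retractions $r_i\colon G\to G_i$ with $r_i(G_j)$ negligible for $j\ne i$. Then for $n\le1$ there is a split exact sequence
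\[
0\to\bigoplus_{i=1}^k Wh_n(G_i)\to Wh_n(G)\to\N_n(G)\to0,
\]
whose first map is induced by the inclusions.
\end{lemma}

\begin{proof}
For $n\le1$ consider
\[
\bigoplus_i Wh_n(G_i)\longrightarrow\W^G_n(X)\longrightarrow Wh_n(G)\xrightarrow{\ (r_i)_*\ }\bigoplus_i Wh_n(G_i).
\]
The first map is onto by (S1). The composite is the identity, because its off-diagonal entries factor through the groups $Wh_n(r_i(G_j))=0$. So the first map is bijective and the second is split injective. Now use \eqref{eq:rel} with $Y=\pt$ and $Z=X$.
\end{proof}

\subsection{The complementary summand}

\begin{proposition}\label{prop:separate}
Let $G$ satisfy FJ, and let $L$ be a $G$-set with virtually cyclic stabilizers. Suppose that every infinite virtually cyclic subgroup $V\le G$ has these properties:
\begin{enumerate}
\item[(a)] $V$ fixes at most one point of $L$, and $V$ fixes every point of $L$ that is fixed by an infinite subgroup of $V$;
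\item[(b)] if $V$ fixes no point of $L$, then $\N_n(V)=0$ for $n\le1$.
\end{enumerate}
Then $\N_n(G)\cong\bigoplus_{[\ell]\in G\backslash L}\N_n(\Stab_G(\ell))$ for $n\le1$.
\end{proposition}

\begin{proof}
For a $G$-CW-complex $Y$, let $Y^\infty$ be the subcomplex of points with infinite stabilizer. By (S1), $\N^G_*(Y^\infty)=\N^G_*(Y)$.

Let $E$ be any model for $E_{\vc}(G)$. For $\ell\in L$, let $E_\ell$ consist of the points of $E^\infty$ whose stabilizer fixes $\ell$, and let $E'$ be the rest of $E^\infty$. The stabilizer of a boundary point of a cell contains that of the cell, so by (a) these sets partition $E^\infty$ into subcomplexes. Again by (a), a point $(e,\ell)\in E\times L$ has infinite stabilizer exactly when $e\in E_\ell$. Hence, as $G$-complexes,
\[
E^\infty\cong(E\times L)^\infty\sqcup E'.
\]
For $n\le1$ we have $\N^G_n(E')=0$, by (b) and (S1). So \eqref{eq:FJ} and (S2) give
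\[
\N_n(G)\cong\N^G_n(E)\cong\N^G_n(E\times L)\cong\N^G_n(L).\qedhere
\]
\end{proof}

\section{The infinite virtually cyclic subgroups of $\gt$}

The group $\gt$ is the Coxeter group $[3,4,4]$; see \cite[p.~301]{R94}. It is generated by the reflections $s_1,\dots,s_4$ in the planes $P_1,\dots,P_4$ bounding a simplex $\Delta\subset\Hy^3$. Its defining relations are $s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$, where
\[
m_{12}=3,\qquad m_{23}=m_{34}=4,\qquad m_{13}=m_{14}=m_{24}=2.
\]
Every orbit meets $\Delta$ exactly once, and the stabilizer of $p\in\Delta$ is generated by the $s_i$ with $p\in P_i$. Write $G_{ij}=\langle s_i,s_j\rangle\cong D_{m_{ij}}$. The planes $P_2,P_3,P_4$ meet at an ideal vertex. The other three vertices $v_{123},v_{124},v_{134}$ lie in $\Hy^3$, and their stabilizers are
\[
G_{123}\cong S_4\times\Z/2,\qquad G_{124}\cong D_3\times\Z/2\cong D_6,\qquad G_{134}\cong D_4\times\Z/2.
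\]

By a \emph{rotation} we mean a nontrivial orientation-preserving element of finite order. The translates of $\Delta$ tile $\Hy^3$, and a rotation fixes no point outside the edges of this tiling. So the axis of any rotation in $\gt$ is a translate of one of the six geodesics $\ell_{ij}=P_i\cap P_j$. Let $L$ be the set of rotation axes whose stabilizer in $\gt$ is infinite.

\begin{proposition}\label{prop:axes}
The set $L$ consists of two orbits, those of $\ell_{12}$ and $\ell_{13}$. Their stabilizers are $D_3\times D_\infty$ and $D_2\times D_\infty$, respectively.
\end{proposition}

\begin{proof}
Each of $\ell_{23},\ell_{24},\ell_{34}$ contains an edge that is a ray. A geodesic contains at most two such edges, and its stabilizer permutes their initial points. So these three geodesics have finite stabilizers. So does $\ell_{14}$: the element $s_1s_2s_1$ conjugates $s_1$ to $s_2$ and commutes with $s_4$, and therefore carries $\ell_{14}$ to $\ell_{24}$.

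The group $G_{123}$ is the full symmetry group of a cube, so it contains the central inversion $a$ at $v_{123}$. The element $b=s_1(s_3s_4)^2$ is the central inversion at $v_{134}$. Both commute with $G_{13}$, and they act on $\ell_{13}$ as the reflections in the endpoints of the edge $e=[v_{123},v_{134}]$. Thus $\langle a,b\rangle\cong D_\infty$ acts faithfully on $\ell_{13}$ with fundamental domain $e$. Let $g$ preserve $\ell_{13}$, and take $p$ in the interior of $e$. Some $d\in\langle a,b\rangle$ has $dgp\in e\subset\Delta$. Then $dgp=p$, so $dg\in G_{13}$. Hence $\Stab(\ell_{13})=G_{13}\times\langle a,b\rangle$.

Similarly, $a$ and $s_4$ commute with $G_{12}$ and act on $\ell_{12}$ as the reflections in $v_{123}$ and $v_{124}$. Hence $\Stab(\ell_{12})=G_{12}\times\langle a,s_4\rangle$. The two stabilizers are not isomorphic, so the orbits are distinct.
\end{proof}

\begin{lemma}\label{lem:vc}
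Every infinite virtually cyclic subgroup $V\le\gt$ has property (a) of Proposition \ref{prop:separate}. If $V$ preserves no member of $L$, then $V\cong F\times\Z$ or $V\cong F\times D_\infty$ with $|F|\le2$.
\end{lemma}

\begin{proof}
Suppose an infinite subgroup of $V$ preserves $\ell\in L$. This subgroup has finite index, so it contains an infinite cyclic group $\langle t\rangle$ that is normal in $V$. Since $t$ fixes no point of $\Hy^3$, it translates along $\ell$, and so it preserves no other geodesic. By normality $V$ preserves $\ell$, and it preserves no other geodesic either. This is (a).

Now suppose that $V$ preserves no member of $L$. There is a finite normal subgroup $F\le V$ with $V/F\cong\Z$ or $D_\infty$. If $F$ contained a rotation, the centralizer of that rotation in $V$ would be an infinite group preserving its axis, contrary to (a). So the orientation character $w\colon V\to\{\pm1\}$ is injective on $F$. Either $F=1$, or $|F|=2$ and $V=F\times\ker w\cong F\times V/F$.
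\end{proof}

\section{The groups $Wh_n(\gt)$ for $n\le1$}

We write $NK_n(R)=\coker\bigl(K_n(R)\to K_n(R[x])\bigr)$ for the Bass Nil-groups. The following published results will be used.
\begin{enumerate}
\item[(1)] The group $\gt$, being a lattice in $O^+(3,1)$, satisfies FJ \cite{BFPP00,KLR16}.
\item[(2)] The groups $1,\Z/2,D_2,D_3,D_4$ are negligible \cite{LR05}, and $K_n(\Z F)=0$ for $F$ finite and $n<-1$ \cite{C80}. The vertex groups have the following values \cite[pp.~350--352]{Or04}, \cite[\S5]{LO09}:
\[
\begin{array}{c|ccc}
 & Wh & \tilde K_0 & K_{-1}\\ \hline
S_4\times\Z/2 & 0 & \Z/4 & \Z\\
D_6 & 0 & 0 & \Z\\
D_4\times\Z/2 & 0 & \Z/4 & 0
\end{array}
\]
\item[(3)] If $F$ has square-free order, then $NK_n(\Z F)=0$ for $n\le1$ \cite{Ha87,HL12}.
\item[(4)] $Wh_n(F\times\Z)\cong Wh_n(F)\oplus Wh_{n-1}(F)\oplus NK_n(\Z F)^2$ for $n\le1$ \cite[Ch.~XII]{Bas68}.
\end{enumerate}
We also use two statements proved in the next section. Theorem \ref{thm:dihedral} says that $\N_n(F\times D_\infty)\cong NK_n(\Z F)$ for $F$ finite and negligible, and Theorem \ref{thm:klein} evaluates $NK_n(\Z D_2)$.

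\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n\le1$. Triangulate $\Delta$ compatibly with its faces and translate by $\gt$. This makes $\Hy^3$ a model for $E_{\fin}(\gt)$. Apart from the three orbits of vertices of $\Delta$, all cells have stabilizer $1,\Z/2,D_2,D_3$ or $D_4$, and these are negligible.

Each substitution in the table below, with the other three generators left fixed, respects the Coxeter relations. It therefore defines a retraction of $\gt$ onto a vertex group. The entries are the images of the three vertex groups.
\[
\begin{array}{l|ccc}
 & G_{123} & G_{124} & G_{134}\\ \hline
s_4\mapsto1 & G_{123} & G_{12} & G_{13}\\
s_3\mapsto1 & G_{12} & G_{124} & G_{14}\\
s_2\mapsto s_1 & G_{13} & G_{14} & G_{134}
\end{array}
\]
The off-diagonal entries are negligible, so Lemma \ref{lem:retract} gives
\[
Wh_n(\gt)\cong Wh_n(G_{123})\oplus Wh_n(G_{124})\oplus Wh_n(G_{134})\oplus\N_n(\gt).
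\]

Next let $|F|\le2$. By (2), (3) and (4), $Wh_n(F\times\Z)=0$. Lemma \ref{lem:retract}, with $X=\mathbb R$ and $k=0$, then gives $\N_n(F\times\Z)=0$. By Theorem \ref{thm:dihedral} and (3), $\N_n(F\times D_\infty)=0$ as well. In view of Lemma \ref{lem:vc} and Proposition \ref{prop:axes}, we may apply Proposition \ref{prop:separate} to the set $L$ of Section 3. It gives
\[
\N_n(\gt)\cong\N_n(D_3\times D_\infty)\oplus\N_n(D_2\times D_\infty)\cong NK_n(\Z D_3)\oplus NK_n(\Z D_2).
\]
The first summand vanishes by (3). This proves \eqref{eq:main}, and the values of its terms are given by (2) and Theorem \ref{thm:klein}.
\end{proof}

\section{Identifying the Nil-groups}

It remains to prove the following two statements.

\begin{theorem}\label{thm:dihedral}
If $F$ is finite and negligible, then $\N_n(F\times D_\infty)\cong NK_n(\Z F)$ for $n\le1$.
\end{theorem}

\begin{theorem}\label{thm:klein}
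The group $NK_n(\Z D_2)$ is zero for $n<0$, and is isomorphic to $\bigoplus_\infty\Z/2$ for $n=0,1$.
\end{theorem}

Write $D_\infty=\langle a\rangle*\langle b\rangle$ with $a^2=b^2=1$, and put $\alpha=1-a$ and $\beta=1-b$. For a ring $R$, let
\[
Q_n(R)=\coker\bigl(K_n(R[\langle a\rangle])\oplus K_n(R[\langle b\rangle])\to K_n(R[D_\infty])\bigr).
\]

\begin{lemma}\label{lem:dihedral}
For every ring $R$ and every $n\le1$, the homomorphism $\varphi\colon R[x]\to R[D_\infty]$ with $\varphi(x)=\alpha\beta$ induces an isomorphism $NK_n(R)\to Q_n(R)$.
\end{lemma}

\begin{proof}
For $n\le1$, the group $K_{n-1}(R)$ is naturally the cokernel of
\[
K_n(R[t])\oplus K_n(R[t^{-1}])\to K_n(R[t,t^{-1}]).
\]
Cokernels commute with cokernels, so $NK_*$ and $Q_*$ obey the same recursion. It therefore suffices to treat $n=1$ for all $R$.

\emph{Injectivity.} The defining relations of $\Z[D_\infty]$ are $\alpha^2=2\alpha$ and $\beta^2=2\beta$. So there is an $R$-linear ring homomorphism $\rho\colon R[D_\infty]\to M_2(R[x])$ with
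\[
\rho(\alpha)=\begin{pmatrix}2&1\\0&0\end{pmatrix},\qquad
\rho(\beta)=\begin{pmatrix}0&0\\x&2\end{pmatrix},\qquad
\rho(\alpha\beta)=\begin{pmatrix}x&2\\0&0\end{pmatrix}.
\]
It sends an invertible matrix over $R[\langle a\rangle]$ or $R[\langle b\rangle]$ to a block triangular matrix whose diagonal blocks are invertible matrices over $R$. Hence it induces a map $Q_1(R)\to NK_1(R)$. For a matrix $M(x)$ over $R[x]$ we have
\begin{equation}\label{eq:triangular}
\rho\varphi(M(x))=\begin{pmatrix}M(x)&*\\0&M(0)\end{pmatrix},
\end{equation}
so this map is a left inverse to $\varphi_*$.

\emph{Surjectivity.} Elementary operations turn
$\left(\begin{smallmatrix}P+ST&0\\0&1\end{smallmatrix}\right)$ into
$\left(\begin{smallmatrix}P&S\\-T&1\end{smallmatrix}\right)$.
Using this repeatedly to shorten monomials in $\alpha$ and $\beta$, we can represent any class in $Q_1(R)$ by an invertible matrix $M=M_0+A\alpha+B\beta$, with $M_0,A,B$ over $R$. Setting $a=b=1$ shows that $M_0$ is invertible, so we may assume $M_0=1$. Setting $b=1$ shows that $U=1+A\alpha$ is invertible over $R[\langle a\rangle]$. Likewise $U'=1+B\beta$ is invertible over $R[\langle b\rangle]$. Since $M=UU'-(A\alpha)(B\beta)$, the class of $M$ in $Q_1(R)$ is that of
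\[
U^{-1}MU'^{-1}=1-(U^{-1}A\alpha)(B\beta U'^{-1}).
\]
Now $R[\langle a\rangle]\alpha=R\alpha$ and $\beta R[\langle b\rangle]=R\beta$. So the right side is $1-C\alpha\beta=\varphi(1-Cx)$ for a matrix $C$ over $R$. Finally, $1-Cx$ is invertible over $R[x]$, by \eqref{eq:triangular} and the invertibility of $\varphi(1-Cx)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dihedral}]
The group $F\times D_\infty$ acts on $\mathbb R$ with edge group $F$ and vertex groups $F\times\langle a\rangle$ and $F\times\langle b\rangle$. The retractions $b\mapsto1$ and $a\mapsto1$ each send the opposite vertex group onto $F$. By Lemma \ref{lem:retract}, $\N_n(F\times D_\infty)$ is the quotient of $Wh_n(F\times D_\infty)$ by the images of the Whitehead groups of the vertex groups. This quotient is $Q_n(\Z F)$, because the free modules and the trivial units already come from the vertex groups. Now apply Lemma \ref{lem:dihedral}.
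\end{proof}

For Theorem \ref{thm:klein} we need three classical facts about commutative rings. Recall that a Dennis--Stein symbol $\langle u,v\rangle\in K_2(R)$ is defined whenever $1-uv$ is a unit, and that
\begin{equation}\label{eq:DS}
\begin{gathered}
\langle u,v\rangle\langle v,u\rangle=1,\qquad
\langle u,v\rangle\langle u,w\rangle=\langle u,v+w-uvw\rangle,\\
\langle u,vw\rangle=\langle uv,w\rangle\langle uw,v\rangle.
\end{gathered}
\end{equation}
\begin{enumerate}
\item[(K1)] If $R$ is regular, then $NK_*(R)=0$ \cite[V.6.3]{We13}.
\item[(K2)] If $R$ is local and not a field, then the symbols and the relations \eqref{eq:DS} present the abelian group $K_2(R)$. For a nilpotent ideal $I$ in any $R$, the group $K_2(R,I)$ is generated by the $\langle u,v\rangle$ with $v\in I$ \cite[III.5.11.1]{We13}.
\item[(K3)] Let $I,J$ be ideals of $R$ with $I\cap J=0$. The Mayer--Vietoris sequence for $R,R/I,R/J,R/(I+J)$ is exact from $K_2(R/I)\oplus K_2(R/J)$ onwards. The kernel of $K_2(R,I)\to K_2(R/J,(I+J)/J)$ is generated by the $\langle u,v\rangle$ with $u\in I$ and $v\in J$ \cite{GL81,Ke81}, \cite[III.5.8]{We13}.
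\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:klein}]
Let $C=\langle\sigma\rangle$ have order two, so that $\F_2C=\F_2[\eps]$ with $\eps=1+\sigma$ and $\eps^2=0$. For a torsion-free ring $R$, the ideals $I=(1-\sigma)$ and $J=(1+\sigma)$ of $R[C]$ meet in zero. The quotients by $I$, $J$ and $I+J$ are $R$, $R$ and $R/2$. Take $R=\Z C$ and $R=\Z C[x]$, and recall from (3) that $NK_n(\Z C)=0$ for $n\le1$. The Mayer--Vietoris sequences give
\[
NK_n(\Z D_2)\cong\coker\bigl(NK_{n+1}(\Z C)\to NK_{n+1}(\F_2[\eps])\bigr)\qquad(n\le1).
\]
For $n<0$ this is zero by (K1), since $K_{n+1}$ is unchanged on dividing by a nilpotent ideal. The same invariance holds for $SK_1$, and $SK_1(\F_2[x])=0$. So for $n=0$ we get the group of units $1+\eps x\F_2[x]\cong\bigoplus_\infty\Z/2$.

For $n=1$ the group is countable, and we must show that it is killed by $2$ and infinite. Put $B=\F_2[x][\eps]$, and view each $NK_2$ as the kernel of evaluation at $x=0$. We have $K_2(\F_2[x])=K_2(\F_2)=0$, so by (K2) the symbols $\langle u,\eps f\rangle$ with $u,f\in B$ generate $K_2(B)$. By \eqref{eq:DS}, $\langle u,\eps f\rangle^2=\langle u,0\rangle=1$. Thus $K_2(B)$ is killed by $2$.

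To see that the cokernel is infinite, pass to the local ring $B'=\F_2(x)[\eps]$. Since the characteristic is $2$, it has derivations $\partial_x$ and $\partial_\eps$. Put $\delta(u,v)=\partial_xu\,\partial_\eps v-\partial_\eps u\,\partial_xv$. This is alternating, and the Leibniz rule gives
\[
\begin{aligned}
\delta(u,v+w-uvw)&=(1-uw)\,\delta(u,v)+(1-uv)\,\delta(u,w),\\
\delta(u,vw)&=\delta(uv,w)+\delta(uw,v).
\end{aligned}
\]
As $1-u(v+w-uvw)=(1-uv)(1-uw)$, the expression $\delta(u,v)/(1-uv)$ respects the relations \eqref{eq:DS}. By (K2) we obtain a homomorphism
\[
\lambda\colon K_2(B)\to K_2(B')\to\F_2(x),\qquad
\lambda\langle u,v\rangle=\frac{\delta(u,v)}{1-uv}\bigg|_{\eps=0}.
\]
For $f\in\F_2[x]$, the symbol $\langle x,\eps f\rangle$ lies in $NK_2(\F_2[\eps])$ and $\lambda\langle x,\eps f\rangle=f$. So it suffices to show that $\lambda$ vanishes on the image of $NK_2(\Z C)$.

Let $z\in NK_2(\Z C)\subset K_2(\Lambda)$, where $\Lambda=\Z[x][C]$. The split surjection $\Lambda\to\Lambda/I=\Z[x]$ sends $z$ into $NK_2(\Z)=0$, so $z\in K_2(\Lambda,I)$. By (K1) for $\Z$ and $\F_2$ and the five lemma, evaluation at $x=0$ is an isomorphism $K_2(\Z[x],(2))\to K_2(\Z,(2))$. Hence $z$ maps to zero in $K_2(\Z[x],(2))$. By (K3), $z$ is a product of symbols $\langle u,v\rangle^{\pm1}$ with $u\in I$ and $v\in J$. The images in $K_2(B)$ of these symbols have the form $\langle\eps f,\eps g\rangle$. Since $\delta(\eps f,\eps g)$ is divisible by $\eps$, they are killed by $\lambda$.
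\end{proof}

\end{document}
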